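\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{exam}[lemma]{Example}
\numberwithin{equation}{section}
\renewcommand{\proofname}{{\bf Proof}}

\newcommand{\Ri}{\mathbb{R}}
\newcommand{\Ni}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gota}{\mathfrak{a}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

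\begin{center}
{\Large\bf A characterisation of strict positivity for the principal\\[5pt]
Robin eigenfunction on rough domains}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine when the principal eigenfunction of a divergence form operator with real measurable coefficients and Robin boundary conditions on a rough bounded domain is bounded away from zero. This happens if and only if the Neumann potential of the boundary measure is bounded. The lower order coefficients play no role, and the heat semigroup then has the same positivity property. On Gromov hyperbolic domains we turn this into a necessary and sufficient geometric condition, which is the same for all coefficients.

On general domains there is no such condition. We construct a planar domain, Lipschitz except at one point, on which the principal eigenfunction of the Robin Laplacian has infimum zero, although it is bounded away from zero after every non-trivial stretch along a coordinate axis.
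\end{abstract}

\section{Introduction}

By Harnack's inequality the principal eigenfunction $\phi$ of a real elliptic operator on a bounded domain $\Omega\subset\Ri^d$ is positive in the interior. Under Robin boundary conditions one expects more, namely that $\phi$ is {\bf strictly positive}, by which we mean $\essinf_\Omega\phi>0$. Arendt, ter Elst and Gl\"uck \cite[Theorem~4.5]{AEG} proved this for Lipschitz domains and arbitrary bounded real measurable coefficients. They also proved that non-trivial positive solutions of the heat equation become strictly positive at once. Some hypothesis on $\Omega$ is needed, since a thin cusp can absorb everything that enters it. The aim of this paper is to find the exact hypothesis.

To fix ideas, suppose that $\partial\Omega$ has finite surface measure $\sigma$ and is Lipschitz near almost every point. Consider
\[
\begin{array}{r@{\;}c@{\;}l@{\quad}l}
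-\operatorname{div}(a\nabla\phi+b\,\phi)+c\cdot\nabla\phi+c_0\,\phi&=&\lambda_1\phi&\mbox{in }\Omega,\\[3pt]
(a\nabla\phi+b\,\phi)\cdot{\bf n}+\beta\,\phi&=&0&\mbox{on }\partial\Omega,
\end{array}
\]
with bounded real coefficients, a uniformly elliptic matrix $a$ which need not be symmetric, and $\essinf\beta>0$. Let $g_x$ be the Neumann Green function of the principal part with pole at $x$. We shall show in Theorem~\ref{tmain} that $\phi$ is strictly positive if and only if
\begin{equation}\label{eN}
\sup_{x\in\Omega}\int_{\partial\Omega}g_x\,d\sigma<\infty .
\end{equation}
In that case the semigroup and all non-trivial positive supersolutions are strictly positive as well. Fractal and two-sided boundaries are also allowed.

One would like to read off (\ref{eN}) from the shape of $\Omega$. For the Laplacian, and an equivalent mixed problem, this was asked by Bass, Burdzy and Chen \cite[Problem~1.2]{BBC}. Using probabilistic methods and ideas from \cite{BCM}, they gave answers for a class of simply connected planar domains and for a class of domains in higher dimensions, both exhausted by Lipschitz domains \cite[Theorems~3.2 and~4.3]{BBC}. Bucur, Giacomini and Nahon \cite{BGN} found a sufficient isoperimetric condition which applies to operators of $p$-Laplace type, and they point out that it does not appear to be sharp for cusps. David, Decio, Engelstein, Mayboroda and Michetti \cite{DDEMM} proved a Harnack inequality up to the boundary for measurable coefficients on one-sided NTA domains with a suitable doubling boundary measure; see \cite{WYY} for variable $\beta$.

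In Theorem~\ref{tgeo} we give a complete answer on all domains which are Gromov hyperbolic in the quasihyperbolic metric. These include the one-sided NTA domains, the inner uniform domains, all simply connected planar domains, and the quasiconformal images of such domains. There, whatever the coefficients are, $\phi$ is strictly positive if and only if
\[
\sup_\gamma\int_\gamma\frac{\sigma(\mbox{part of the boundary lying behind }z)}{\dist(z,\partial\Omega)^{d-1}}\,|dz|<\infty ,
\]
where $\gamma$ runs through the quasihyperbolic geodesics starting at a fixed point. The criterion is modelled on those of \cite{BBC}, but no Lipschitz structure is required at any scale. It rests on a two-sided estimate of $g_x$ in terms of the Gromov product. For inner uniform domains such estimates are a consequence of the heat kernel bounds in \cite{GS}. A hyperbolic domain, however, need not support any Sobolev inequality. Our main step is to construct cut-off functions whose gradients avoid all the dead ends of the domain.

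It is natural to hope for a criterion that is independent of the coefficients on every domain. Theorem~\ref{tcounter} shows that none exists. There is a planar domain on which, for $a=\diag(a_1,a_2)$ constant, $\phi$ is strictly positive if and only if $a_1\neq a_2$. So even for the Laplacian strict positivity is not invariant under linear maps close to the identity. No bi-Lipschitz invariant condition, for instance one that involves capacities or isoperimetric profiles only up to constants, can therefore solve the problem of \cite{BBC} in general. We do not treat non-linear operators, and outside the hyperbolic class we do not describe geometrically the domains on which (\ref{eN}) holds for all $a$ simultaneously.

Section~\ref{Sprel} contains the setting and the basic estimates for $g_x$. The characterisation (\ref{eN}) is proved in Section~\ref{Sabs}, the geometric criterion in Section~\ref{Shyp} and the counterexample in Section~\ref{Scounter}. Two boundedness results are collected in the appendix.

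\section{Preliminaries: Traces and Green functions}\label{Sprel}

Throughout, $d\ge2$ and $\Omega\subset\Ri^d$ is bounded, open, connected and non-empty. Functions are real valued. We put $\delta(x)=\dist(x,\partial\Omega)$ and $B_x=B(x,\delta(x)/2)$, fix a point $x_0\in\Omega$ and write $B_0=B_{x_0}$. The mean value of $v$ over $J$ is denoted by $\av{v}_J$.

We fix a finite measure space $(\Gamma,\sigma)$ and a {\bf trace}. By this we mean a linear map $\Tr$ from $H^1(\Omega)$ into the measurable functions on $\Gamma$, modulo null functions, with the following two properties.
\begin{itemize}
\item[(I)] $\Tr(F\circ u)=F\circ\Tr u$ for all Lipschitz functions $F\colon\Ri\to\Ri$, and $\Tr u=0$ if $u$ has compact support in $\Omega$.
\item[(II)] The space $V=\{u\in H^1(\Omega):\Tr u\in L_2(\Gamma)\}$ is contained in $L_q(\Omega)$ for some $q>2$.
\end{itemize}
We write $\int_\Gamma u$ for $\int_\Gamma\Tr u\,d\sigma$. We may assume that $q\le\frac{2d}{d-1}$, and we also fix $p\in(1,\frac{2q}{q+2})$. Note that $p<\min(2,q/2)$.

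\begin{exam}\label{xtrace}
\begin{itemize}
\item[(a)] Let $\Gamma=\partial\Omega$ and let $\sigma=\ch^{d-1}|_\Gamma$ be finite. Suppose that $\Omega$ is Lipschitz near $\sigma$-almost every boundary point, and let $\Tr$ be the usual local trace. If $u\in H^1(\Omega)$ is bounded, then the zero extension of $u^2$ has total variation at most $2\int_\Omega|u||\nabla u|+\int_\Gamma u^2$. So the isoperimetric inequality and truncation give (II) with $q=\frac{2d}{d-1}$. This is Maz'ya's inequality; see \cite{Maz,Dan}.
\item[(b)] The same argument applies to rectifiable boundaries of finite measure, as in \cite{BGN}. Then $\Gamma$ consists of those sides of $\partial\Omega$ on which $\Omega$ has density one, and $\Tr$ is the one-sided approximate limit.
\item[(c)] The one-sided NTA pairs $(\Omega,\sigma)$ of \cite{DDEMM} satisfy (I) and (II) by \cite[Theorem~2.1]{DDEMM}.
\end{itemize}
\end{exam}

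By (I) the trace is positive, preserves constants and, by polarisation, is multiplicative on bounded functions. If $\sum n\|u_n\|_{H^1}<\infty$, then $|\Tr u_n|\le\frac1n\Tr\sum_m m|u_m|\to0$ almost everywhere. Hence $V$ is a Hilbert space for the norm given by $\|u\|_V^2=\|u\|_{H^1}^2+\int_\Gamma u^2$. The embedding in (II) is continuous by the closed graph theorem. Together with the local Rellich theorem this shows that $V$ is compactly embedded in $L_2(\Omega)$.

Let $a\in L_\infty(\Omega,\Ri^{d\times d})$ and $\mu>0$ be such that $a(x)\xi\cdot\xi\ge\mu|\xi|^2$ for all $\xi \in \Ri^d$ and almost all $x$. Put $\ce(u,v)=\int_\Omega a\nabla u\cdot\nabla v$. For {\bf lower order coefficients} $b,c\in L_\infty(\Omega,\Ri^d)$, $c_0\in L_\infty(\Omega)$ and $\beta\in L_\infty(\Gamma)$ define on $V$ the form
\[
\gota(u,v)=\ce(u,v)+\int_\Omega\big(u\,b\cdot\nabla v+v\,c\cdot\nabla u+c_0\,u\,v\big)+\int_\Gamma\beta\,u\,v .
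\]
We write $\gota_1$ for the form with $b=c=0$, $c_0=0$ and $\beta=1$. The lower order coefficients are called {\bf admissible} if $\gota+\omega(\cdot,\cdot)_{L_2}$ is coercive on $V$ for some $\omega \in \Ri$. This holds if $\essinf\beta>0$. It holds for all $\beta$ if $\Tr\colon H^1(\Omega)\to L_2(\Gamma)$ is compact, as on Lipschitz domains.

In the admissible case the operator $A$ associated with $\gota$ has compact resolvent and $-A$ generates a holomorphic semigroup $S$ on $L_2(\Omega)$. This semigroup is positive and irreducible by \cite[Theorem~2.6 and Corollary~2.11]{Ouh}. By \cite[Theorem~2.3 and Proposition~2.4]{AEG} one has $S_tu>0$ almost everywhere if $t>0$ and $0\le u\neq0$, and $A$ has a simple principal eigenvalue $\lambda_1$ with a {\bf principal eigenfunction} $\phi$ which is positive almost everywhere.

Next we define the Green function. Let $E=\{v\in H^1_{\rm loc}(\Omega):\nabla v\in L_2(\Omega)\}$, which is a Hilbert space with $\|v\|_E^2=\int_\Omega|\nabla v|^2+\int_{B_0}v^2$. By the Lax--Milgram theorem there is for all $x\in\Omega$ a unique $g_x\in E$ such that
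\begin{equation}\label{egreen}
\ce(v,g_x)+\int_{B_0}v\,g_x=\av{v}_{B_x}\qquad\mbox{for all }v\in E .
\end{equation}
We call $g_x$ the {\bf Green function} with pole $x$. Thus the source is spread over $B_x$ and the sink over $B_0$. The letter $C$ denotes positive constants which may change from line to line and never depend on the pole.

We shall use Stampacchia's lemma \cite[Lemme~4.1]{Sta}. Let $\alpha\ge0$ be decreasing on $[s_0,\infty)$ and suppose that $\alpha(t)\le M(t-s)^{-q}\alpha(s)^\theta$ whenever $t>s\ge s_0$. If $\theta>1$, then $\alpha(s_0+\tau)=0$, where $\tau^q=2^{q\theta/(\theta-1)}M\alpha(s_0)^{\theta-1}$. If $0\le\theta<1$, then $\alpha(t)=O(t^{-q/(1-\theta)})$ as $t\to\infty$.

\begin{lemma}\label{lgreen}
Let $x\in\Omega$ and $g=g_x$. Then one has the following.
\begin{itemize}
\item[\rm(a)] $g\ge0$ and $\int_{B_0}g=1$.
\item[\rm(b)] $\mu\int_{\{s<g<t\}}|\nabla g|^2\le t-s$ whenever $s<t$.
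\item[\rm(c)] $\|g\|_\infty\le2\av{g}_{B_x}+C\delta(x)^{2-d}$. In particular $g\in V$.
\end{itemize}
\end{lemma}
\begin{proof}
For (a) test (\ref{egreen}) with $g^-$ and with $\one$. For (b) we may assume $s\ge0$ and test with $(g-s)^+\wedge(t-s)$.

`(c)'. Let $s\ge2\av{g}_{B_x}$, $v=(g-s)^+$ and $\alpha(s)=\av{\one_{\{g>s\}}}_{B_x}$. Then $\mu\int_\Omega|\nabla v|^2\le\av{v}_{B_x}$, and $v$ vanishes on at least half of $B_x$. The Sobolev inequality on $B_x$ gives
\[
\av{v^q}_{B_x}^{2/q}\le C\delta(x)^{2-d}\av{v}_{B_x}\le C\delta(x)^{2-d}\av{v^q}_{B_x}^{1/q}\alpha(s)^{1-1/q}.
\]
So $\alpha(t)\le(C\delta(x)^{2-d})^q(t-s)^{-q}\alpha(s)^{q-1}$ for $t>s$. Since $q-1>1$, Stampacchia's lemma shows that $v=0$ on $B_x$ for $s=2\av{g}_{B_x}+C\delta(x)^{2-d}$. Then $\nabla v=0$ on $\Omega$, and $v=0$.
\end{proof}

An open set $J\subset\Omega$ is called a {\bf $(K,r)$-Poincar\'e set} if
\[
\av{|v-\av{v}_J|^q}_J^{1/q}\le K\,r\,\av{|\nabla v|^2}_J^{1/2}\qquad\mbox{for all }v\in H^1(J).
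\]
Recall that a bounded domain $J$ is a {\bf John domain} with centre $z$ and constant $M$ if each of its points can be joined to $z$ by a curve in $J$ whose length up to any of its points $w$ is at most $M\dist(w,\partial J)$. By \cite{Boj} such a domain is a $(K,\diam J)$-Poincar\'e set, where $K$ depends only on $d$, $q$ and $M$.

The {\bf quasihyperbolic metric} $k$ on $\Omega$ is the length metric with line element $|dz|/\delta(z)$. It is geodesic \cite{GO}. If $\rho$ denotes the inner Euclidean length metric of $\Omega$, then
\begin{equation}\label{eqh}
\Big|\log\frac{\delta(y)}{\delta(y')}\Big|\le k(y,y')\qquad\mbox{and}\qquad\rho(y,y')\le(e^{k(y,y')}-1)\,\delta(y).
\end{equation}
Moreover $k(y,y')<1$ for all $y'\in B_y$.

The first part of the next lemma is the truncation argument for equations with $L_1$-data \cite{BBGGPV}.

\begin{lemma}\label{losc}
Let $x\in\Omega$ and $g=g_x$.
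\begin{itemize}
\item[\rm(a)] If $J$ is a $(K,r)$-Poincar\'e set, then
\[
\av{|g-\av{g}_J|^p}_J^{1/p}+r\,\av{|\nabla g|^p}_J^{1/p}\le C\,r^2/|J| ,
\]
where $C$ depends only on $K$, $p$, $q$ and $\mu$.
\item[\rm(b)] Let $\gamma\colon[0,T]\to\Omega$ be parametrised by quasihyperbolic arc length, with $\gamma(0)=x_0$. Then
\[
\av{g}_{B_{\gamma(T)}}\le C\Big(1+\int_0^T\delta(\gamma(t))^{2-d}\,dt\Big),
\]
where $C$ depends only on $d$, $p$, $q$, $\mu$ and $\delta(x_0)$.
\end{itemize}
\end{lemma}
\begin{proof}
`(a)'. Put $G=\mu|J|r^{-2}g$ and let $m$ be a median of $G$ on $J$. Let $v$ be the truncation of $G-m$ at the levels $\pm t$. Then $r^2\av{|\nabla v|^2}_J\le2t$ by Lemma~\ref{lgreen}(b). Since $v$ has median zero, $\av{|v|^q}_J\le Ct^{q/2}$. So $\{|G-m|\ge t\}$ has relative measure at most $Ct^{-q/2}$ in $J$, and $\{r|\nabla G|>s\}$ has relative measure at most $Ct^{-q/2}+2t/s^2$. Choosing $t^{1+q/2}=s^2$ bounds the latter by $Cs^{-2q/(q+2)}$. Now (a) follows from the choice of $p$.

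`(b)'. If $k(y,y')\le1/4$, then $B(y',\delta(y)/5)\subset B_y\cap B_{y'}$ by (\ref{eqh}). So (a) gives $|\av{g}_{B_y}-\av{g}_{B_{y'}}|\le C\delta(y)^{2-d}$. Add these estimates along $\gamma$ and use $\av{g}_{B_0}=1/|B_0|$.
\end{proof}

\section{Strict positivity on arbitrary domains}\label{Sabs}

In Subsection~\ref{Sabs1} we prove the characterisation on which the rest of the paper is based. Two consequences follow in Subsection~\ref{Sabs2}.

\subsection{A characterisation}\label{Sabs1}

A {\bf positive supersolution} is a function $u\in V$ with $0\le u\ne0$ for which there is a $\lambda\in\Ri$ such that $\gota(u,v)\ge\lambda\int_\Omega uv$ for all bounded $v\in H^1(\Omega)$ with $v\ge0$.

We also include the problem studied in \cite{BBC}. Fix a closed ball $B_*\subset\Omega$. By compactness $\gota_1$ is coercive on $V_*=\{v\in V:v|_{B_*}=0\}$. So there is a unique $h\in\one+V_*$ with $\gota_1(h,v)=0$ for all $v\in V_*$. In the terminology of \cite{BBC}, the whole surface is active if $h$ is strictly positive.

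\begin{thm}\label{tmain}
The following are equivalent.
\begin{itemize}
\item[\rm(i)] $\sup_{x\in\Omega}\int_\Gamma g_x<\infty$.
\item[\rm(ii)] For some lower order coefficients with $\essinf\beta>0$ the principal eigenfunction is strictly positive.
\item[\rm(iii)] For all lower order coefficients, every positive supersolution is strictly positive.
\item[\rm(iv)] For all admissible lower order coefficients the principal eigenfunction is strictly positive, and so is $S_tu$ for all $t>0$ and $u\in L_2(\Omega)$ with $0\le u\neq0$.
\item[\rm(v)] The function $h$ is strictly positive.
\end{itemize}
If these conditions hold, then $V=H^1(\Omega)$.
\end{thm}

We say that $(\Omega,a)$ has the {\bf strict positivity property} if the conditions of the theorem hold. The proof needs the following lemma. It is an analytic substitute for the use of Jensen's inequality in \cite[Remark~2.5(ii)]{BBC}.

\begin{lemma}\label{llog}
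Let $u$ be a positive supersolution with parameter $\lambda$, and suppose that Condition~{\rm(i)} holds. Suppose also that either $\gota=\gota_1$ and $\lambda=0$, or $\sup_x\int_\Omega(g_x+|\nabla g_x|)<\infty$. Then $u$ is strictly positive.
\end{lemma}
\begin{proof}
The interior weak Harnack inequality \cite[Theorem~8.18]{GT} gives
\begin{equation}\label{eharnack}
\av{u}_{B_x}\le C\essinf_{B(x,\delta(x)/4)}u\qquad\mbox{for all }x\in\Omega .
\end{equation}
Since $\Omega$ is connected, $u$ is bounded away from zero on compact subsets of $\Omega$.

Let $\varepsilon>0$, $g=g_x$, $\psi=-\log(u+\varepsilon)$ and $\theta=u/(u+\varepsilon)\in[0,1]$. Testing with $g/(u+\varepsilon)$ yields
\[
\ce(\psi,g)+\int_\Omega g\,a\nabla\psi\cdot\nabla\psi
\le\int_\Omega\Big(\theta\,b\cdot\nabla g+g\,(\theta b-c)\cdot\nabla\psi+(c_0-\lambda)\,\theta g\Big)+\int_\Gamma\beta\,\theta g .
\]
The term with $\nabla\psi$ on the right is absorbed by the second term on the left, at the cost of a multiple of $\int_\Omega g$. In either case of the hypothesis we obtain $\ce(\psi,g)\le C$, with $C$ independent of $x$ and $\varepsilon$. By (\ref{egreen}) and Lemma~\ref{lgreen}(a),
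\[
\av{\psi}_{B_x}=\ce(\psi,g)+\int_{B_0}\psi\,g\le C-\log\essinf_{B_0}u .
\]
Jensen's inequality now gives $\av{u}_{B_x}+\varepsilon\ge e^{-C}\essinf_{B_0}u$. Let $\varepsilon\downarrow0$ and use (\ref{eharnack}).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{tmain}]
`(i)$\Rightarrow$(ii)'. The principal eigenvalue of $\gota_1$ is non-negative. So the principal eigenfunction is a positive supersolution with $\lambda=0$, and Lemma~\ref{llog} applies.

`(ii)$\Rightarrow$(i)'. By Proposition~\ref{pultra} in the appendix $\phi$ is bounded, so $C^{-1}\le\phi\le C$. Let $v\in H^1(\Omega)$ be bounded with $v\ge0$. Test the eigenvalue equation with $v\phi$ and absorb the lower order terms containing $\nabla\phi$. This gives
\begin{equation}\label{ecacc}
\frac\mu2\int_\Omega v\,|\nabla\phi|^2+C^{-1}\int_\Gamma v\le-\frac12\ce(\phi^2,v)+C\int_\Omega(v+|\nabla v|).
\end{equation}
Take $v=w^2$ with $w\in H^1(\Omega)$ bounded. Then $\frac12|\ce(\phi^2,w^2)|\le\frac\mu2\int w^2|\nabla\phi|^2+C\int|\nabla w|^2$, and hence $\int_\Gamma w^2\le C\|w\|_{H^1}^2$. By truncation $V=H^1(\Omega)$. So $H^1(\Omega)$ is embedded in $L_q(\Omega)$, and compactly in $L_2(\Omega)$. Therefore $\Omega$ itself is a Poincar\'e set. Lemma~\ref{losc}(a) and $\int_{B_0}g_x=1$ give
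\begin{equation}\label{eW11}
\sup_{x\in\Omega}\int_\Omega(g_x+|\nabla g_x|)<\infty .
\end{equation}
Now take $v=g_x$ in (\ref{ecacc}). Since $-\ce(\phi^2,g_x)\le\int_{B_0}\phi^2g_x\le\|\phi\|_\infty^2$, we obtain (i).

`(i)$\Rightarrow$(iii)'. We have just seen that (i) implies (\ref{eW11}). Apply Lemma~\ref{llog}.

`(iii)$\Rightarrow$(iv)'. The principal eigenfunction is a positive supersolution. For the semigroup, note that increasing $\beta$ decreases $S_t$; see \cite[Theorem~2.24]{Ouh}. So we may assume that $\essinf\beta>0$. Then $S_s\colon L_2(\Omega)\to L_\infty(\Omega)$ is continuous by Proposition~\ref{pultra}, where $s=t/2$. We now argue as in \cite[Theorem~3.1]{AEG}, with uniform convergence in place of evaluation at a point. Since $S_su>0$ almost everywhere, $\phi_n=\phi\wedge nS_su$ converges to $\phi$ in $L_2(\Omega)$. Hence $S_s\phi_n\to e^{-\lambda_1s}\phi$ in $L_\infty(\Omega)$. So $S_s\phi_n$ is strictly positive for large $n$, and $nS_tu\ge S_s\phi_n$.

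`(iv)$\Rightarrow$(ii)'. Trivial.

`(iii)$\Rightarrow$(v)'. Testing with $h^-$ and $(h-1)^+$ shows that $0\le h\le1$. Let $v\in H^1(\Omega)$ be bounded with $v\ge0$, and put $\chi_\varepsilon=1\wedge\varepsilon^{-1}(1-h)$. Then $v\chi_\varepsilon\in V_*$ and $a\nabla h\cdot\nabla\chi_\varepsilon\le0$. Hence
\[
0=\gota_1(h,v\chi_\varepsilon)\le\int_\Omega\chi_\varepsilon\,a\nabla h\cdot\nabla v+\int_\Gamma hv .
\]
The right hand side tends to $\gota_1(h,v)$ as $\varepsilon\downarrow0$. So $h$ is a positive supersolution.

`(v)$\Rightarrow$(ii)'. Let $\phi$ be the principal eigenfunction of $\gota_1$. By (\ref{eharnack}) we may normalise it such that $\phi\ge1$ on $B_*$. Then $v=(h-\phi)^+\in V_*$ and $\gota_1(v,v)=-\lambda_1\int_\Omega\phi v\le0$. So $\phi\ge h$.
\end{proof}

\subsection{Trace inequalities and the heat kernel}\label{Sabs2}

By Theorem~\ref{tmain} an $L_2$-trace inequality is necessary for strict positivity. Slightly more is sufficient. For $s>0$ let $\Phi(s)$ be the supremum of $\sigma(\{\Tr v\ge1\})$ over all bounded $v\in H^1(\Omega)$ with $\|v\|_E^2\le s$.

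\begin{cor}\label{ccap}
If $\int_0^1\Phi(s)s^{-2}\,ds<\infty$, then $(\Omega,a)$ has the strict positivity property for every $a$. This applies whenever $\Tr H^1(\Omega)\subset L_{2+\varepsilon}(\Gamma)$ for some $\varepsilon>0$.
\end{cor}
\begin{proof}
Lemma~\ref{lgreen} gives $\|t^{-1}(g_x\wedge t)\|_E^2\le C/t$. So $\int_\Gamma g_x\le\int_0^\infty\Phi(C/t)\,dt<\infty$. Under the last hypothesis $V=H^1(\Omega)$, so $\|\cdot\|_E$ is an equivalent norm on $H^1(\Omega)$. The trace into $L_{2+\varepsilon}(\Gamma)$ is continuous by the closed graph theorem, and $\Phi(s)\le Cs^{1+\varepsilon/2}$.
\end{proof}

In particular this contains the lower bounds of \cite[Theorem~4.5]{AEG} for Lipschitz domains. The next corollary says that the heat kernel is bounded below.

\begin{cor}\label{ckernel}
Suppose that $(\Omega,a)$ and $(\Omega,a^{\sf T})$ have the strict positivity property. Then for all admissible lower order coefficients and $t>0$ there is an $\varepsilon>0$ such that $S_tu\ge\varepsilon\int_\Omega u$ for all $u\in L_2(\Omega)$ with $u\ge0$.
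\end{cor}
\begin{proof}
Again we may assume that $\essinf\beta>0$. Let $s=t/2$. Proposition~\ref{pultra}, applied to the adjoint form, shows that $S_{s/2}$ is bounded from $L_1(\Omega)$ into $L_2(\Omega)$. It is also compact on $L_2(\Omega)$. So the closure $X$ of $\{S_su:u\ge0,\ \int u=1\}$ in $L_2(\Omega)$ is compact. The principal eigenfunction $\phi^*$ of $A^*$ is strictly positive and $(S_su,\phi^*)=e^{-\lambda_1s}(u,\phi^*)$, so $0\notin X$. The function $v\mapsto\essinf S_sv$ is continuous and positive on $X$. Hence it has a positive minimum.
\end{proof}

\section{Strict positivity on Gromov hyperbolic domains}\label{Shyp}

We state the geometric criterion in Subsection~\ref{Shyp1}. The analytic part of its proof is in Subsection~\ref{Shyp2} and the geometric part in Subsection~\ref{Shyp3}. In Subsection~\ref{Shyp4} we treat cusps.

\subsection{The geometric criterion}\label{Shyp1}

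The {\bf Gromov product} is $(y|y')_z=\frac12\big(k(z,y)+k(z,y')-k(y,y')\big)$. The domain $\Omega$ is called {\bf Gromov hyperbolic} if there is an $H\ge1$ such that
\begin{equation}\label{ehyp}
k(y_1,y_2)+k(y_3,y_4)\le\max\big(k(y_1,y_3)+k(y_2,y_4),\ k(y_1,y_4)+k(y_2,y_3)\big)+2H
\end{equation}
for all $y_1,\dots,y_4\in\Omega$. Equivalently, $(y|y'')_z\ge\min((y|y')_z,(y'|y'')_z)-H$ for all $y,y',y'',z$. We write $[y,y']$ for any quasihyperbolic geodesic from $y$ to $y'$. A standard consequence of (\ref{ehyp}) is $k(z,[y,y'])\le(y|y')_z+2H$. We refer to \cite{BHK} for the examples mentioned in the introduction.

For each $x\in\Omega$ choose a geodesic $\gamma_x\colon[0,k(x_0,x)]\to\Omega$ from $x_0$ to $x$, parametrised by quasihyperbolic arc length. The part of $\Omega$ which lies behind $\gamma_x(t)$ is the {\bf shadow}
\[
U_{x,t}=\{y\in\Omega:(x|y)_{x_0}\ge t\}.
\]
We measure the boundary adjacent to a set $U\subset\Omega$ by
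\[
\sigma[U]=\inf\Big\{\int_\Gamma v:v\in W^{1,\infty}(\Omega)\mbox{ and }v\ge\one_U\Big\}.
\]
In Example~\ref{xtrace}(a) and~(c) this is just $\sigma(\overline U\cap\partial\Omega)$. Indeed, there the elements of $W^{1,\infty}(\Omega)$ extend continuously to almost every boundary point, and one can choose $v=(1-n\dist(\cdot,U))^+$.

\begin{thm}\label{tgeo}
Suppose that $\Omega$ is Gromov hyperbolic. Then one has the following.
\begin{itemize}
\item[\rm(a)] There is a $C>0$ such that for all $x\in\Omega$ and almost all $y\in\Omega$
\[
C^{-1}\big(1+g_x(y)\big)\le1+\int_0^{(x|y)_{x_0}}\delta(\gamma_x(t))^{2-d}\,dt\le C\big(1+g_x(y)\big).
\]
\item[\rm(b)] The pair $(\Omega,a)$ has the strict positivity property if and only if
\begin{equation}\label{egeo}
\sup_{x\in\Omega}\int_0^{k(x_0,x)}\delta(\gamma_x(t))^{2-d}\,\sigma[U_{x,t}]\,dt<\infty .
\end{equation}
In particular, the property does not depend on $a$.
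\end{itemize}
\end{thm}

By Corollary~\ref{ckernel}, Condition (\ref{egeo}) also implies that the heat kernel is bounded below at every positive time.

\subsection{The Green function along a chain of gates}\label{Shyp2}

In this subsection $\Omega$ need not be hyperbolic. Let $\gamma\colon[0,T]\to\Omega$ be a curve from $x_0$ to $x$, parametrised by quasihyperbolic arc length. Let $\pi\colon\Omega\to[0,T]$ be $1$-Lipschitz with respect to $k$, with $\pi(\gamma(t))=t$ for all $t$. Put
\[
r_t=\delta(\gamma(t))\qquad\mbox{and}\qquad R(t)=\int_0^tr_s^{2-d}\,ds .
\]
Let $L,K\ge1$. We say that $(\gamma,\pi)$ has {\bf gates} with constants $L$ and $K$ if for all $t\in(L,T-L)$ there are $\eta_t\in W^{1,\infty}(\Omega)$ and a $(K,r_t)$-Poincar\'e set $J_t$ such that
\begin{itemize}
\item[(G1)] $\one_{\{\pi\ge t+L\}}\le\eta_t\le\one_{\{\pi>t-L\}}$,
\item[(G2)] $|\nabla\eta_t|\le Kr_t^{-1}\one_{J_t}$ almost everywhere, and
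\item[(G3)] $B_{\gamma(t)}\subset J_t\subset\{|\pi-t|<L\}$ and $|J_t|\le Kr_t^d$.
\end{itemize}

\begin{prop}\label{pgates}
Suppose that $(\gamma,\pi)$ has gates with constants $L$ and $K$. Then
\[
C^{-1}(1+g_x)\le1+R\circ\pi\le C(1+g_x)
\]
almost everywhere, where $C$ depends on $(\gamma,\pi)$ only through $L$ and $K$.
\end{prop}
\begin{proof}
Write $g=g_x$. By (\ref{eqh}) we have $r_t^{2-d}\le C(1+R(t))$, and $1+R(t)$ changes by a bounded factor if $t$ changes by a bounded amount. Note also that $\pi<1$ on $B_0$ and $\pi>T-1$ on $B_x$.

\step{1} We prove the upper bound for $g$. Let $L<t\le T-L-1$. If $\varphi\ge0$ vanishes on $\{\eta_t=1\}$, then it vanishes on $B_x$, so $\ce(\varphi,g)\le0$. Apply Proposition~\ref{pmoser} from the appendix to $g-\av{g}_{J_t}$ and $1-\eta_t$. Together with Lemma~\ref{losc} this gives
\[
g\le\av{g}_{J_t}+Cr_t^{2-d}\le\av{g}_{B_{\gamma(t)}}+Cr_t^{2-d}\le C(1+R(t))
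\]
almost everywhere on $\{\pi\le t-L\}$. Moreover, $g\le C(1+R(T))$ on $\Omega$ by Lemmas~\ref{lgreen}(c) and~\ref{losc}(b). These two estimates imply $g\le C(1+R\circ\pi)$.

\step{2} For $s\in[0,T-1]$ let $m(s)$ be the essential infimum of $g$ on $\{\pi\ge s\}$. We claim that
\begin{equation}\label{eincr}
m(t+L)\ge m(t-3L)+C^{-1}r_t^{2-d}\qquad\mbox{if }3L+1\le t\le T-L-1 .
\end{equation}
Write $r=r_t$ and $J=J_t$. Let $\varepsilon>0$ and put $u=r^{d-2}(g-m(t-3L))^++\varepsilon$. All constants will be independent of $\varepsilon$.

Let $\varphi\in H^1(\Omega)$ be bounded and non-negative, with $\varphi=0$ on $\{\pi\le t-3L\}$. This set contains $B_0$, and on its complement $\nabla u=r^{d-2}\nabla g$. So $\ce(\varphi/u,u)\ge0$ by (\ref{egreen}). This means that
\begin{equation}\label{elogu}
\mu\int_\Omega\varphi\,|\nabla\log u|^2\le\ce(\varphi,\log u).
\end{equation}
The function $\varphi=\eta_{t-2L}^2$ is allowed here, and it equals $1$ on $J$. With (G2), (G3) and the Cauchy--Schwarz inequality we get $\int_J|\nabla\log u|^2\le Cr^{d-2}$. Therefore
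\begin{equation}\label{elog2}
r^2\av{|\nabla\log u|^2}_J+\av{|\log u-\theta|^2}_J\le C,\qquad\mbox{where }\theta=\av{\log u}_J .
\end{equation}
By (\ref{elogu}) we may apply Proposition~\ref{pmoser} to $\theta-\log u$ and $\eta_t$. Hence $\log u\ge\theta-C$ almost everywhere on $\{\pi\ge t+L\}$.

It remains to bound $\theta$ from below. Since $\eta_t=0$ on $B_0$ and $\eta_t=1$ on $B_x$, we have $\ce(\eta_t,g)=1$. So $1\le Cr\av{|\nabla u|}_J$. Let $s>0$ and let $\alpha$ be the relative measure of $\{u>s\}$ in $J$. On $\{u\le s\}$ we use $|\nabla u|\le s|\nabla\log u|$ and (\ref{elog2}). On $\{u>s\}$ we use H\"older's inequality and the bound $r\av{|\nabla u|^p}_J^{1/p}\le C$ from Lemma~\ref{losc}(a). Then
\[
1\le Cs+C\alpha^{1-1/p}.
\]
Choose $s=1/(2C)$. Then $\alpha$ is bounded below. Since $\alpha\,((\log s-\theta)^+)^2\le C$ by (\ref{elog2}), it follows that $\theta\ge-C$. So $u\ge C^{-1}$ on $\{\pi\ge t+L\}$, and (\ref{eincr}) follows as $\varepsilon\downarrow0$.

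\step{3} Put $s_j=1+4jL$. Adding the inequalities (\ref{eincr}) gives $m(s_j)\ge C^{-1}(R(s_j)-R(1))$ as long as $s_j\le T-1$. Since $g\ge0$, this implies $1+R\circ\pi\le C(1+g)$.
\end{proof}

\subsection{Construction of the gates}\label{Shyp3}

Now let $\Omega$ be Gromov hyperbolic. By \cite{BHK}, see also \cite[Theorem~0.1]{BB}, there is a $C_0\ge1$ such that every geodesic $[y,y']$ has the following properties.
\begin{itemize}
\item[(GH)] (Gehring--Hayman) The Euclidean length of $[y,y']$ is at most $C_0\,\rho(y,y')$.
\item[(BS)] (Ball separation) If $w\in[y,y']$, then every curve in $\Omega$ from $y$ to $y'$ contains a point $w'$ with $\rho(w,w')\le C_0\,\delta(w)$.
\end{itemize}
These properties were used in \cite{KRZ} to approximate Sobolev functions. We need something different, namely that the gradient of a cut-off function lives on a single John domain. To achieve this we flatten a distance function in the dead ends, in the spirit of Lebesgue's straightening of a function.

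\begin{prop}\label{pconstr}
Let $x\in\Omega$, $\gamma=\gamma_x$ and $\pi(y)=(x|y)_{x_0}$. Then $(\gamma,\pi)$ has gates, with constants that do not depend on $x$.
\end{prop}
\begin{proof}
Let $T=k(x_0,x)$. Clearly $\pi$ is $1$-Lipschitz and $\pi(\gamma(t))=t$. Interchanging $x_0$ and $x$ replaces $\pi$ by $T-\pi$.

\step{1} We need three facts about $y,y'\in\Omega$.
\begin{itemize}
\item[(a)] If $w\in[y,y']$, then $\min(\pi(y),\pi(y'))-2H\le\pi(w)\le\max(\pi(y),\pi(y'))+2H$.
\item[(b)] If $\pi(y')-\pi(y)>H$ and $\pi(y)\le s\le\pi(y')$, then $k(\gamma(s),[y,y'])\le5H$.
\item[(c)] In the situation of (b), every curve from $y$ to $y'$ contains a point $w$ with $\rho(\gamma(s),w)\le C_1r_s$, where $C_1=e^{5H}(C_0+1)$.
\end{itemize}
For (a) note that $(y|w)_{x_0}\ge(y|y')_{x_0}\ge\min(\pi(y),\pi(y'))-H$ and $\pi(w)\ge\min(\pi(y),(y|w)_{x_0})-H$. The upper bound follows by symmetry.

For (b) put $\xi(y)=k(x_0,y)-\pi(y)$, so that $k(x,y)=T-\pi(y)+\xi(y)$. Apply (\ref{ehyp}) to $\gamma(s),y,x_0,x$. This gives $k(\gamma(s),y)\le\xi(y)+|s-\pi(y)|+2H$, and the same holds for $y'$. Next let $\Delta=\pi(y')-\pi(y)$. Then
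\begin{align*}
k(x_0,y')+k(x,y)&=T+\xi(y)+\xi(y')+\Delta,\\
k(x_0,y)+k(x,y')&=T+\xi(y)+\xi(y')-\Delta .
\end{align*}
Since $\Delta>H$, it follows from (\ref{ehyp}) that $k(y,y')\ge\xi(y)+\xi(y')+\Delta-2H$. So $(y|y')_{\gamma(s)}\le3H$, which gives (b). Finally (c) follows from (b), (BS) and (\ref{eqh}).

\step{2} Choose $N\in\Ni$ with $Ne^{-5H-1}\ge2C_0C_1$. Put $L_0=12HN+2H$ and $L=L_0+2H+1$. Let $t\in(L,T-L)$, and let $\tau$ be a point where $s\mapsto r_s$ attains its minimum on $[t-L_0,t+L_0]$. We may assume that $\tau\le t$; otherwise we interchange $x_0$ and $x$ and replace $\eta_t$ by $1-\eta_t$ at the end. Put
\[
z=\gamma(\tau),\qquad z'=\gamma(\tau+L_0),\qquad r=r_\tau,\qquad f=\rho(z,\cdot).
\]
Then $e^{-L_0}r_t\le r\le r_t$, and $r_s\ge r$ for all $s\in[\tau,\tau+L_0]$. We claim that
\begin{equation}\label{efar}
f(y)\ge2C_1r\qquad\mbox{if }\pi(y)\ge\tau+L_0-2H .
\end{equation}
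Indeed, by (b) the geodesic $[z,y]$ contains points within distance $5H$ of $\gamma(\tau+12Hj)$ for $j=0,\dots,N$. These points have mutual quasihyperbolic distance at least $2$. So $[z,y]$ contains $N$ disjoint arcs of quasihyperbolic length $1$ on which $\delta\ge e^{-5H-1}r$. Its Euclidean length is therefore at least $Ne^{-5H-1}r$, and (GH) gives (\ref{efar}).

\step{3} Define
\[
\tilde f(y)=\sup\Big\{\min_{w\in\alpha}f(w):\alpha\mbox{ is a curve in $\Omega$ from $y$ to }z'\Big\}.
\]
Then $\tilde f\le f$. Concatenation of curves shows that
\begin{equation}\label{econcat}
\tilde f(y')\ge\min\Big(\tilde f(y),\min_\alpha f\Big)\qquad\mbox{for every curve $\alpha$ from $y'$ to $y$.}
\end{equation}
Hence $\tilde f$ is $1$-Lipschitz with respect to $\rho$. If $\tilde f(y)<f(y)$, then $\sup_B\tilde f<\inf_Bf$ for a small ball $B$ around $y$, and (\ref{econcat}) shows that $\tilde f$ is constant on $B$. Put
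\[
\eta_t=1\wedge\Big(\frac{\tilde f}{C_1r}-1\Big)^+\qquad\mbox{and}\qquad Y=\{y \in \Omega:C_1r<\tilde f(y)=f(y)<2C_1r\}.
\]
Then $|\nabla\eta_t|\le(C_1r)^{-1}\one_Y$ almost everywhere. If $\pi(y)\le\tau$, then $\tilde f(y)\le C_1r$ by (c), so $\eta_t(y)=0$. If $\pi(y)\ge\tau+L_0$, then $f\ge2C_1r$ on $[y,z']$ by (a) and (\ref{efar}), so $\eta_t(y)=1$. This proves (G1), and also that $Y\subset\{\tau<\pi<\tau+L_0\}$.

\step{4} For each $y\in Y\cup\{\gamma(t)\}$ choose a geodesic $[y,z]$. We claim that
\begin{equation}\label{ejohn}
\rho(y,w)\le C\delta(w)\qquad\mbox{for all }w\in[y,z].
\end{equation}
For $y=\gamma(t)$ this follows from (\ref{eqh}). Let $y\in Y$ and write $\delta=\delta(w)$. There is a curve from $y$ to $z$ of length at most $f(y)+\delta$. By (BS) it contains a point $w_1$ with $\rho(w,w_1)\le C_0\delta$, and then
\[
\rho(y,w_1)\le f(y)-f(w_1)+\delta .
\]
Since $\tilde f(y)=f(y)$, there is also a curve $\alpha$ from $y$ to $z'$ on which $f\ge f(y)-\delta$. Continue it along $\gamma$ from $z'$ to $z$. By (BS) the resulting curve contains a point $w_2$ with $\rho(w,w_2)\le C_0\delta$.

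If $w_2\in\alpha$, then $f(w_1)\ge f(w_2)-2C_0\delta\ge f(y)-(2C_0+1)\delta$. Hence $\rho(y,w)\le(3C_0+2)\delta$. Otherwise $w_2\in\gamma([\tau,\tau+L_0])$, so $r\le\delta(w_2)\le(C_0+1)\delta$. Then (GH) gives $\rho(y,w)\le C_0f(y)\le2C_0C_1r\le C\delta$. This proves (\ref{ejohn}).

\step{5} Let $J_t$ be the union of all balls $B_w$ with $w\in[y,z]$ and $y\in Y\cup\{\gamma(t)\}$. Then $Y\subset J_t$, which gives (G2). Moreover $B_{\gamma(t)}\subset J_t$, and $J_t\subset\{|\pi-t|<L\}$ by (a).

By (\ref{ejohn}) and (GH), the part of $[y,z]$ from $y$ to $w$ has length at most $C\delta(w)$. Taking $w=z$ shows that $\diam J_t\le Cr$, so (G3) holds. Now join a point of $B_w$ to $w$ by a segment and continue along $[y,z]$. On the segment, the length travelled is at most the distance to $\partial B_w$. At a later point $w'$ of $[y,z]$ we have $\delta(w)\le\delta(w')+\rho(w,w')\le C\delta(w')$. So the length travelled is at most $C\delta(w')\le2C\dist(w',\partial J_t)$. Thus $J_t$ is a John domain with centre $z$ and a uniform constant. Hence it is a $(K,r_t)$-Poincar\'e set.
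\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{tgeo}]
`(a)'. Combine Propositions~\ref{pgates} and~\ref{pconstr}.

`(b)'. We use the notation of these propositions and let $n$ run through $\Ni$. The function $t\mapsto\sigma[U_{x,t}]$ is decreasing and bounded by $\sigma(\Gamma)$. So, up to uniform additive and multiplicative constants, the integral in (\ref{egeo}) equals
\[
\Sigma(x)=\sum_{2L<n<T}r_n^{2-d}\,\sigma[U_{x,n}].
\]
If $v_n\in W^{1,\infty}(\Omega)$ and $v_n\ge\one_{U_{x,n}}$, then $g_x\le C+C\sum_{2L<n<T}r_n^{2-d}v_n$ by (a). Taking traces gives $\int_\Gamma g_x\le C+C\Sigma(x)$. Conversely, (G1) and (a) imply that $\eta_{n-L}\ge\one_{U_{x,n}}$ and
\[
\sum_{2L<n<T}r_n^{2-d}\,\eta_{n-L}\le C(1+R\circ\pi)\le C(1+g_x).
\]
So $\Sigma(x)\le C+C\int_\Gamma g_x$. Now apply Theorem~\ref{tmain}.
\end{proof}

\subsection{Cusps}\label{Shyp4}

For a cusp the gates are explicit, and it is quickest to use Proposition~\ref{pgates} directly.

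\begin{cor}\label{ccusp}
Let $\omega\colon[0,1]\to[0,\infty)$ be increasing and Lipschitz, with $\omega(0)=0$ and $\omega>0$ on $(0,1]$. Let $\Omega=\{(s,y')\in(0,1)\times\Ri^{d-1}:|y'|<\omega(s)\}$, with the usual trace. Then for every $a$ the pair $(\Omega,a)$ has the strict positivity property if and only if
\begin{equation}\label{ecusp}
\int_0^1\frac1{\omega(s)^{d-1}}\int_0^s\omega(s')^{d-2}\,ds'\,ds<\infty .
\end{equation}
\end{cor}
\begin{proof}
Let $x_0=(\frac12,0)$. Let $\gamma\colon[0,\infty)\to\Omega$ be the axis from $x_0$ to the tip, parametrised by quasihyperbolic arc length, and define $r_t$ and $R$ as before. Put $\Pi(s,y')=t$ if $\gamma(t)=(s,0)$, and $\Pi(s,y')=0$ if $s\ge\frac12$. Since $\delta(s,y')\le\delta(s,0)$, the function $\Pi$ is $1$-Lipschitz for $k$. For $s\le\frac12$ the numbers $\delta(s,0)$ and $\omega(s)$ are comparable. So by Fubini's theorem (\ref{ecusp}) is equivalent to $\int_\Gamma R\circ\Pi\,d\sigma<\infty$. Moreover, for $t\ge1$ the sets $J_t=\{|\Pi-t|<1\}$, rescaled by $1/r_t$, are uniformly bi-Lipschitz images of a cylinder.

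For $x=\gamma(T)$ and $\pi=\Pi\wedge T$, the functions $\eta_t=1\wedge(\pi-t)^+$ are gates with $L=1$. Proposition~\ref{pgates} gives $\int_\Gamma R\circ(\Pi\wedge T)\le C+C\int_\Gamma g_x$. Letting $T\to\infty$ shows that (\ref{ecusp}) is necessary.

Conversely, let $x\in\Omega$ be arbitrary. Lemma~\ref{losc} and the $W^{1,1}$-trace inequality on $J_n$ give $\int_{\Gamma\cap\partial J_n}g_x\le Cr_n^{d-1}(1+R(n))$ for all $n\in\Ni$. The sum of these bounds is at most $C+C\int_\Gamma R\circ\Pi\,d\sigma$. The rest of $\Gamma$ lies in the boundary of the fixed Lipschitz domain $\{\Pi<1\}$, and by the same argument it contributes a bounded amount.
\end{proof}

\begin{remark}
For the Laplacian and $\omega(s)=s^\alpha$ the threshold $\alpha<2$ is due to \cite{BBC}. If $\omega(s)=s^2\log^\alpha(1/s)$ near $0$, then (\ref{ecusp}) holds if and only if $\alpha>1$, whereas the criterion of \cite{BGN} requires $\alpha>2$. This gap is noted in \cite[Section~4]{BGN}, where (\ref{ecusp}) is suggested as the outcome of the method of \cite{BBC} for the Laplacian and doubling $\omega$.
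\end{remark}

\section{Dependence on the leading coefficients}\label{Scounter}

In this section we show that hyperbolicity cannot be omitted from Theorem~\ref{tgeo}, not even if (\ref{egeo}) is replaced by another condition on $\Omega$. The trace is that of Example~\ref{xtrace}(a).

\begin{thm}\label{tcounter}
There is a bounded domain $\Omega\subset\Ri^2$, whose boundary has finite length and is Lipschitz except at one point, with the following properties.
\begin{itemize}
\item[\rm(a)] Let $a_1,a_2\in(0,\infty)$ and $a=\diag(a_1,a_2)$. Then $(\Omega,a)$ has the strict positivity property if and only if $a_1\neq a_2$.
\item[\rm(b)] Let $s>0$. The principal eigenfunction of the Laplacian with $\beta=1$ on $\Omega_s=\{(y_1,sy_2):y\in\Omega\}$ is strictly positive if and only if $s\ne1$.
\end{itemize}
\end{thm}

The domain contains networks of thin channels in which the diffusion drifts in the direction $(a_1,a_2)$, and which have a large amount of boundary along the diagonal. The underlying mechanism is known for graphs: a bounded change of the conductances can steer a random walk away from a slow region. See Ding and Peres \cite{DP}, who use it to show that mixing times are unstable.

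\subsection{A discrete problem}

Let $n\in\Ni$. A vertex $\nu=(i,j)\in\{0,\dots,2n\}^2$ is called {\bf inner} if $0<i,j<2n$. We keep the edges of the square lattice which have an inner endpoint, and call their other endpoints {\bf outer} if they are not inner. For an edge $e$ from $(i,j)$ to $(i+1,j)$ or to $(i,j+1)$ put
\[
\kappa_e=2^{i+j}\qquad\mbox{and}\qquad m_e=\left\{\begin{array}{ll}\kappa_e&\mbox{if }i=j,\\1&\mbox{if }i\ne j.\end{array}\right.
\]
Let $a_e=a_1$ if $e$ is horizontal and $a_e=a_2$ if $e$ is vertical. Let $u_n\ge0$ be the function on the vertices which vanishes at the outer vertices and satisfies
\begin{equation}\label{ediscrete}
\sum_{e=\{\nu,\nu'\}}a_e\kappa_e\big(u_n(\nu)-u_n(\nu')\big)=\sum_{e\ni\nu}m_e\qquad\mbox{for all inner }\nu .
\end{equation}

\begin{lemma}\label{ldiscrete}
One has $\sup_n\max u_n<\infty$ if and only if $a_1\neq a_2$. In all cases $\max u_n\le C_n/(a_1+a_2)$, where $C_n$ depends only on $n$.
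\end{lemma}
\begin{proof}
After division by $2^{i+j-1}$, Equation (\ref{ediscrete}) becomes $\cl u_n=f$, where
\[
\cl u(\nu)=\sum_{l=1}^2a_l\big(3u(\nu)-2u(\nu+{\bf e}_l)-u(\nu-{\bf e}_l)\big)
\]
and $4\cdot\one_{\{i=j\}}\le f\le4\cdot\one_{\{|i-j|\le1\}}+8\cdot2^{-i-j}$. The function $F_0=(2/3)^{i+j}$ satisfies $\cl F_0=\frac16(a_1+a_2)F_0$. So the last assertion follows from the maximum principle.

Suppose that $a_1>a_2$; the case $a_1<a_2$ is symmetric. Let $\theta=\frac{a_1+2a_2}{2a_1+a_2}<1$ and $F=1\wedge\theta^{i-j}$. Then $\cl F=(a_1-a_2)\one_{\{i=j\}}$. A combination of $F_0$ and three translates of $F$ is a bounded non-negative supersolution which does not depend on $n$. Hence $\sup_n\max u_n<\infty$.

Suppose that $a_1=a_2$. Then $\cl=6a_1(I-P)$, where $P$ is the transition operator of a random walk which goes right or up with probability $\frac13$ each, and left or down with probability $\frac16$ each. Along this walk $i-j$ performs a simple symmetric random walk $(Z_l)$. Started at $(n,n)$, the walk needs at least $n$ steps to reach an outer vertex. So $6a_1u_n(n,n)\ge4\sum_{l<n}{\rm Prob}(Z_l=0)$, which tends to infinity by recurrence.
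\end{proof}

\subsection{The domain}

\begin{proof}[\bf Proof of Theorem~\ref{tcounter}]
\step{1} We construct $\Omega$. Let $D=(-2,2)^2$, $x_0=(-1,0)$ and $z_n=(2^{-n},0)$. For each $n\in\Ni$ we shall choose a small number $\ell=\ell_n>0$. Put $\Lambda=2^{4n}$ and $\ell'=\ell+2\Lambda\ell^2$. We require from the start that $\Lambda\ell\le\frac14$ and $5n\ell'\le2^{-n-4}$.

Let $Q_n$ be the closed square with centre $z_n$ and side $2n\ell'$. All squares have sides parallel to the axes. For a vertex $\nu=(i,j)$ let $J_\nu$ be the open square with centre $y_\nu=z_n+\ell'(i-n,j-n)$ and side $2\Lambda\ell^2$. For each edge $e=\{\nu,\nu'\}$ join the facing sides of $J_\nu$ and $J_{\nu'}$ by $m_e$ parallel rectangular {\bf strips} of length $\ell$ and width $\kappa_e\ell^2/m_e$. Since $\kappa_e\le\Lambda$, we can arrange that the closures of the strips are disjoint and avoid the corners of the squares. Let $G_n$ be the interior of the union of the closures of all squares $J_\nu$ and all strips. Define
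\[
\Omega=\Big(D\setminus\big(\{0\}\cup\bigcup_nQ_n\big)\Big)\cup\bigcup_nG_n .
\]
So $\Omega$ is $D\setminus\{0\}$ with disjoint closed polygons removed, and these accumulate only at $0$. It is open and connected, and $\delta(x_0)=1$. The set $\Gamma_n=\Gamma\cap Q_n$ consists of the long sides of the strips and of parts of $\partial Q_n$ and of the $\partial J_\nu$.

Let $x\in\Omega$ and $g=g_x$. Below, $C$ depends only on $a$ and $C_n$ depends only on $n$. In particular, neither depends on $x$ or on the sequence $(\ell_m)$.

\step{2} We estimate the parts of $\Gamma_n$ which do not lie on the strips. Since $d=2$, Lemma~\ref{losc}(a) and the $W^{1,1}$-trace inequality give
\begin{equation}\label{esquare}
\int_J|\nabla g|+\int_{\partial J}|g-\av{g}_J|\le Cs
\end{equation}
for every square $J\subset\Omega$ of side $s$. The same holds for the frame $J=\{n\ell'<|y-z_n|_\infty<3n\ell'\}$ with $s=n\ell'$. By Lemma~\ref{losc}(b) we have $\av{g}_{B_y}\le C(1+k(x_0,y))$ for all $y \in \Omega$.

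One can reach the frame from $x_0$ by passing through the upper half-plane and descending vertically towards $z_n$. From there one can reach the centre $y_\nu$ of an outer vertex by approaching $\partial Q_n$ perpendicularly. Both paths have quasihyperbolic length at most $C_n\log(1/\ell)$. Continuing along the middle of the strips, whose width is at least $\ell^2$, one reaches any $y_\nu$ with total length at most $C_n/\ell$. Since $\Lambda\ell^2\le\delta(y_\nu)\le\sqrt2\Lambda\ell^2$, it follows that
\begin{equation}\label{emeans}
\av{g}_{J_\nu}\le CC_n\log(1/\ell)\ \mbox{ for outer }\nu,\qquad\av{g}_{J_\nu}\le CC_n/\ell\ \mbox{ for all }\nu .
\end{equation}
The mean of $g$ over the frame is at most $CC_n\log(1/\ell)$ too. Hence, by (\ref{esquare}),
\begin{equation}\label{erest}
\int_{\Gamma\cap\partial Q_n}g+\sum_\nu\int_{\Gamma\cap\partial J_\nu}g\le CC_n\,\ell\log(1/\ell).
\end{equation}
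In the same way, the fixed frame $D\setminus[-\frac32,\frac32]^2$ gives $\int_{\partial D}g\le C$.

\step{3} We turn to the strips. Consider a strip $X$ of the edge $e=\{\nu,\nu'\}$. Use coordinates $(\xi,\zeta)\in(0,\ell)\times(0,s)$, where $s=\kappa_e\ell^2/m_e$ and $\xi=0$ on $\partial J_\nu$. On $X$ put
\[
w_n=u_n(\nu)+\frac\xi\ell\big(u_n(\nu')-u_n(\nu)\big)+\frac{\xi(\ell-\xi)}{a_e\,s}.
\]
Further let $w_n=u_n(\nu)$ on $J_\nu$ and $w_n=0$ outside $G_n$. Then $w_n\in W^{1,\infty}(\Omega)$. Since $m_e\le\kappa_e$, we have $0\le w_n\le\max u_n+C$.

Let $g_{X,\nu}$ be the mean of $g$ over the end of $X$ at $J_\nu$. Integration by parts in $\xi$ gives
\begin{align*}
\int_Xa\nabla w_n\cdot\nabla g=\frac2s\int_Xg
&+\ell\Big(\frac{a_e\kappa_e}{m_e}\big(u_n(\nu)-u_n(\nu')\big)-1\Big)g_{X,\nu}\\
&+\ell\Big(\frac{a_e\kappa_e}{m_e}\big(u_n(\nu')-u_n(\nu)\big)-1\Big)g_{X,\nu'} .
\end{align*}
Integration by parts in $\zeta$ shows that $\frac2s\int_Xg$ differs from the integral of $g$ over the two long sides of $X$ by at most $\int_X|\nabla g|$. Covering $X$ by squares of side $s$ and using (\ref{esquare}) bounds this error by $C\ell$. Also by (\ref{esquare}), $|g_{X,\nu}-\av{g}_{J_\nu}|\le CC_n$. In view of the last part of Lemma~\ref{ldiscrete}, we may therefore replace each $g_{X,\nu}$ by $\av{g}_{J_\nu}$, with an error of at most $CC_n\ell$.

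Now sum over all strips. For inner $\nu$ the coefficient of $\av{g}_{J_\nu}$ vanishes by (\ref{ediscrete}). For outer $\nu$ it is at most $CC_n\ell$ in absolute value, and (\ref{emeans}) applies. Moreover $\ce(w_n,g)=\av{w_n}_{B_x}$, because $w_n=0$ on $B_0$. Together with (\ref{erest}) we obtain
\[
\Big|\int_{\Gamma_n}g_x-\av{w_n}_{B_x}\Big|\le CC_n\,\ell_n\log(1/\ell_n).
\]

\step{4} Clearly also $\sigma(\Gamma_n)\le C_n\ell_n$. Choose $\ell_n$ such that $C_n\ell_n\log(1/\ell_n)\le2^{-n}$. This choice does not depend on $a$. Then $\sigma(\Gamma)<\infty$, and with $w=\sum_nw_n$ we have
\[
\sup_{x\in\Omega}\Big|\int_\Gamma g_x-\av{w}_{B_x}\Big|<\infty .
\]
The $w_n$ have disjoint supports, and $\av{w}_{B_x}=u_n(\nu)$ if $x=y_\nu$. So Condition~(i) in Theorem~\ref{tmain} holds if and only if $\sup_n\max u_n<\infty$. Now Statement~(a) follows from Lemma~\ref{ldiscrete}.

Finally, a change of variables turns the Robin Laplacian on $\Omega_s$ into the operator on $\Omega$ with $a=\diag(1,s^{-2})$ and with a bounded function $\beta$ that satisfies $\essinf\beta>0$. So Statement~(b) follows from (a) and Theorem~\ref{tmain}.
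\end{proof}

\begin{remark}
The example works in every dimension. For constant diagonal $a$ and $\beta=1$, the principal eigenfunction on $\Omega\times(0,1)^{d-2}$ is the product of the planar one with strictly positive bounded functions of one variable. So it is strictly positive if and only if $a_1\ne a_2$. Note also that $V=H^1(\Omega)$ for the domain of Theorem~\ref{tcounter}. Hence $\varepsilon=0$ is not allowed in Corollary~\ref{ccap}.
\end{remark}

\appendix

\section{Boundedness}

The following two results were used in Sections~\ref{Sabs} and~\ref{Shyp}. The methods are those of Stampacchia and Moser; compare \cite{Dan} for the first one.

\begin{prop}\label{pultra}
Suppose that $\essinf\beta>0$. Then $D(A^n)\subset L_\infty(\Omega)$ for some $n\in\Ni$. Consequently $\phi$ is bounded and $S_t\colon L_2(\Omega)\to L_\infty(\Omega)$ is continuous for all $t>0$.
\end{prop}
\begin{proof}
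Let $u\in D(A)$ and suppose that $u,Au\in L_r(\Omega)$, where $r\in[2,\infty)$. For $s>0$ put $v=(u-s)^+$ and $\alpha(s)=|\{u>s\}|$. Since $\gota(u,v)=\int_\Omega(Au)\,v$ and $0\le v\le u$ on $\{u>s\}$, Young's inequality gives
\[
\|v\|_{L_q}^2\le C\|v\|_V^2\le C\int_{\{u>s\}}(u^2+|Au|^2)\le M\alpha(s)^{1-2/r},
\]
where $M$ depends on $u$. So $\alpha(t)\le M^{q/2}(t-s)^{-q}\alpha(s)^\theta$ for $t>s$, with $\theta=q(\frac12-\frac1r)$. The same holds for $-u$. Let $\varepsilon=\frac12-\frac1q$. By Stampacchia's lemma $u$ is bounded if $\frac1r<\varepsilon$. If $\frac1r>\varepsilon$, then $u\in L_{\tilde r}(\Omega)$ whenever $\frac1{\tilde r}>\frac1r-\varepsilon$. Finitely many applications prove the first assertion. The second follows from holomorphy and the closed graph theorem.
\end{proof}

\begin{prop}\label{pmoser}
Let $J$ be a $(K,r)$-Poincar\'e set. Let $\eta\in W^{1,\infty}(\Omega)$ satisfy $0\le\eta\le1$, $|\nabla\eta|\le Kr^{-1}\one_J$ and $|\{\eta=0\}|>0$. Let $u\in H^1(\Omega)$ be bounded, and suppose that $\ce(\varphi,u)\le0$ for all bounded non-negative $\varphi\in H^1(\Omega)$ which vanish on $\{\eta=0\}$. Then
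\[
u\le C\,\av{(u^+)^p}_J^{1/p}\qquad\mbox{almost everywhere on }\{\eta=1\},
\]
where $C$ depends only on $K$, $p$, $q$, $\mu$ and $\|a\|_\infty$.
\end{prop}
\begin{proof}
Let $\varepsilon>0$, $v=u^++\varepsilon$ and $s\ge p$. Let $\zeta=F\circ\eta$, where $F\colon[0,1]\to[0,1]$ is Lipschitz with $F(0)=0$. Test with $\varphi=\zeta^2(v^{s-1}-\varepsilon^{s-1})$. Since $\frac s{s-1}\le\frac p{p-1}$, this gives
\begin{equation}\label{emoser}
\int_\Omega|\nabla(\zeta v^{s/2})|^2\le C\int_\Omega|\nabla\zeta|^2\,v^s=C\int_J|\nabla\zeta|^2\,v^s ,
\end{equation}
with $C$ independent of $s$ and $\varepsilon$. For $j\ge0$ put $s_j=p(q/2)^j$, $h_j=\frac12-2^{-j-1}$ and $Y_j=\av{\one_{\{\eta\ge h_j\}}v^{s_j}}_J^{1/s_j}$. Let $F$ increase linearly from $0$ to $1$ on $[h_j,h_{j+1}]$ and be constant on either side. Then (\ref{emoser}) and the Poincar\'e inequality on $J$ yield $Y_{j+1}\le(C4^j)^{1/s_j}Y_j$. Iterating and letting $\varepsilon\downarrow0$, we find that
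\[
u\le Y:=C\av{(u^+)^p}_J^{1/p}\qquad\mbox{almost everywhere on }J\cap\{\eta\ge\tfrac12\}.
\]
Finally apply (\ref{emoser}) to $u-Y$, with $s=2$ and $\zeta=(2\eta-1)^+$, and let $\varepsilon\downarrow0$. The right hand side tends to zero. So $\zeta(u-Y)^+$ is constant on $\Omega$. It vanishes on $\{\eta=0\}$, hence everywhere.
\end{proof}

\end{document}
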